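\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofof}[2]
 {\def\PfLabel{#2}\medbreak\noindent{\it Proof of #1 \ref{#2}:}}
 {\par\nopagebreak\hfill\fbox{#{}}\medbreak}
\renewenvironment{proofof}[2]
 {\medbreak\noindent{\it Proof of #1 \ref{#2}:}}
 {\hfill$\Box$\medbreak}
\newcommand{\HH}{{\bf H}^3}
\newcommand{\rs}{\widehat{\bf C}}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\hN}{\widehat N}
\newcommand{\tV}{\widetilde{\cal V}}
\newcommand{\CH}{{\rm CH}}

\title{A short proof that the visual core embeds\\ in the geometric limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In this note we give a short proof, by classical methods, of a theorem of
Anderson and Canary \cite{ac-visual} on the visual core of a hyperbolic
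$3$-manifold. The visual core consists of the points from which each component
of the domain of discontinuity fills at most half of the view.

\medskip\noindent
{\bf Theorem \ref{main}:} {\em Suppose that $\{\rho_j\}$ and $\rho$ are
discrete, faithful representations into ${\rm PSL}_2({\bf C})$ of a finitely
generated, torsion-free, non-abelian group $G$, that $\rho_j\to\rho$
algebraically, and that $\rho_j(G)\to\hG$ geometrically. If $\rho(G)$ is a
generalized web group, then the covering $\pi:\HH/\rho(G)\to\HH/\hG$ restricts
to a proper embedding of the visual core.}

\medskip

The proof in \cite{ac-visual} starts from Theorem A of \cite{ac-cores}, which
carries most of the difficulty. That theorem says that an element of
$\hG-\rho(G)$ moves the whole limit set of $\rho(G)$ into the closure of one
component of the domain of discontinuity, without covering the boundary of that
component. Injectivity follows by comparing visual measures, and properness is
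established by a separate argument.

The established way to compare a limit set with its translates is through the
limit set intersection theorem of Soma \cite{soma} and Anderson
\cite{anderson-tame}; see \cite{accs,ac-cores} and, for a more recent treatment,
Section 4 of Brock, Bromberg, Canary and Minsky \cite{bbcm}. The intersection
theorem rests on the covering theorem of Thurston and Canary \cite{canary}. To
apply it to arbitrary finitely generated groups one also needs the tameness
theorem \cite{agol,calegari-gabai}. Its more elementary versions, surveyed in
\cite{anderson-survey}, assume that both subgroups are geometrically finite or
that the ambient group has non-empty domain of discontinuity. Neither is assumed
here.

We use none of these theorems and never examine the degenerate ends of a
manifold. Beyond elementary facts, we need only Ahlfors' finiteness theorem and
the geometric finiteness of quasifuchsian groups. The key step is Proposition
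\ref{shrink}, where a pigeonhole argument, applied to two components with
disjoint boundaries, shows that the translates of the limit set shrink to
points. This one statement leads to both properness and injectivity. Theorem A
of \cite{ac-cores} is recovered along the way.

In Section \ref{coverings} we prove the embedding for any generalized web
subgroup which satisfies a simple condition on fixed points. In Section
\ref{limits} we check this condition for algebraic limits. The argument for
Proposition \ref{shrink} appears to be new. Several of the surrounding steps are
borrowed, and we credit them where they occur.

\section{Visual and convex hulls}
\label{hulls}

We first fix notation. A {\em Kleinian group} $\Gamma$ is a discrete subgroup of
${\rm PSL}_2({\bf C})$; we write $\Lambda(\Gamma)$ for its limit set and
$\Omega(\Gamma)=\rs-\Lambda(\Gamma)$ for its domain of discontinuity. Diameters
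and areas in $\rs$ are spherical. The {\em sides} of a Jordan curve are its two
complementary components, and $\CH(X)\subset\HH$ is the closed convex hull of a
closed set $X\subset\rs$. A point $z$ is a {\em conical limit point} of $\Gamma$
if there are distinct $\alpha_n\in\Gamma$ and points $u\ne v$ such that
$\alpha_n(z)\to u$, while $\alpha_n(w)\to v$ for every $w\ne z$.

A finitely generated Kleinian group is {\em quasifuchsian} if its limit set is a
Jordan curve and it preserves each side. It is a {\em generalized web group} if
its domain of discontinuity is non-empty and each component has quasifuchsian
stabilizer.

We use the following classical facts. For (1) and (2) see Maskit \cite{maskit},
for (3) see Ahlfors \cite{ahlfors,ahlfors-structure}, and for (4) see
\cite{beardon-maskit,bowditch,maskit}.

\begin{enumerate}
\item[(1)] In a torsion-free Kleinian group, non-trivial elements with a common
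fixed point commute, and commuting non-trivial elements have the same fixed
points. The subgroup fixing each of two distinct points is trivial or is
generated by a loxodromic element.

\item[(2)] If $\Gamma$ is non-elementary, the fixed point pairs of its
loxodromic elements are dense in $\Lambda(\Gamma)\times\Lambda(\Gamma)$.

\item[(3)] If $\Gamma$ is finitely generated and non-elementary, the components
of $\Omega(\Gamma)$ fall into finitely many $\Gamma$-orbits, and the boundary of
each is the limit set of its stabilizer. So, for a generalized web group, each
component is a side of a Jordan curve.

\item[(4)] A torsion-free quasifuchsian group $\Phi$ is geometrically finite.
Thus each of its limit points is conical or is a parabolic fixed point, and for
each $\epsilon>0$ the part of $\CH(\Lambda(\Phi))/\Phi$ on which $\HH/\Phi$ has
injectivity radius at least $\epsilon$ is compact.
\end{enumerate}

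For a measurable set $X\subset\rs$, let $h_X(x)$ be the probability that a
geodesic ray leaving $x\in\HH$ in a uniformly random direction ends in $X$. The
function $h_X$ is continuous. It tends to $1$ at interior points of $X$ and to
$0$ at points of $\rs-\overline X$. The {\em visual hull} of $\Gamma$ is the
closed set
\[ \tV(\Gamma)=\{x\in\HH \mid h_\Delta(x)\le \tfrac12
\mbox{ for every component $\Delta$ of $\Omega(\Gamma)$}\}, \]
and the {\em visual core} of $N=\HH/\Gamma$ is ${\cal V}(N)=\tV(\Gamma)/\Gamma$.
The following observation is essentially part of Proposition 2.2 of
\cite{ac-visual}.

\begin{lemma}\label{half}
The visual hull of a non-elementary Kleinian group $\Gamma$ lies in
$\CH(\Lambda(\Gamma))$. If $\Delta$ is a side of a Jordan curve and
$h_\Delta(x)=\frac12$, then $x\in\CH(\partial\Delta)$.
\end{lemma}

\begin{proofof}{Lemma}{half}
If $x\notin\CH(X)$, there is an open round disc $D$ disjoint from $X$ with
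$h_D(x)>\frac12$. When $X=\Lambda(\Gamma)$, this disc lies in one component of
$\Omega(\Gamma)$, so $x\notin\tV(\Gamma)$. When $X=\partial\Delta$, it lies in
$\Delta$ or misses $\Delta$, so $h_\Delta(x)\ne\frac12$.
\end{proofof}

\section{Limit sets and coverings}
\label{coverings}

Throughout this section, $\hG$ is a torsion-free Kleinian group and
$\Gamma\subset\hG$ is a generalized web group, with limit set $\Lambda$ and
domain of discontinuity $\Omega$. Let $F$ be the countable set of fixed points
of non-trivial elements of $\Gamma$. We assume that
\begin{equation}
F\cap\gamma F\mbox{ has at most one point, for every }\gamma\in\hG-\Gamma.
\tag{$*$}
\end{equation}
For such $\gamma$, let $J_\gamma=\Gamma\cap\gamma\Gamma\gamma^{-1}$, which is
the stabilizer in $\Gamma$ of the coset $\gamma\Gamma$. The fixed points of its
non-trivial elements lie in $F\cap\gamma F$, so it is conjugate to a discrete,
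possibly trivial, group of translations of ${\bf C}$. In particular, $J_\gamma$
fixes a point of $\rs$ and has no conical limit points.

We begin with a standard finiteness property of quasifuchsian subgroups.
Injectivity radius is used in the same way in the properness argument of
\cite{ac-visual}.

\begin{lemma}\label{finite}
{\rm (a)} Let $\Delta$ be a component of $\Omega$, with stabilizer $\Phi$ in
$\Gamma$, and let $B\subset\HH$ be compact. The elements $\beta\in\hG$ for which
$\beta B$ meets $\CH(\partial\Delta)$ lie in finitely many cosets $\Phi\beta$.

{\rm (b)} Given $\epsilon>0$, there are only finitely many cosets $\beta\Gamma$
in $\hG$ for which some component of $\beta\Omega$ has boundary of diameter at
least $\epsilon$.
\end{lemma}

\begin{proofof}{Lemma}{finite}
(a) The injectivity radius of $\HH/\hG$ has a positive lower bound on the image
of $B$. The same bound holds in the cover $\HH/\Phi$ on the image of $\hG B$. By
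(4), there is a compact set $B'$ with
$\hG B\cap\CH(\partial\Delta)\subset\Phi B'$. Only finitely many elements of
$\hG$ move $B$ so that it meets $B'$.

(b) Choose a closed ball $B$ meeting every geodesic whose endpoints are at least
$\epsilon$ apart. By (3), after changing $\beta$ within $\beta\Gamma$, the
component in question is $\beta\Delta$, with $\Delta$ in a fixed finite list.
Then $\beta^{-1}B$ meets $\CH(\partial\Delta)$. By (a), this leaves finitely
many possibilities for $\beta\Phi$, and hence for $\beta\Gamma$.
\end{proofof}

The main step is to pass from the boundary curves to the whole limit set.

\begin{proposition}\label{shrink}
Given $\epsilon>0$, there are only finitely many cosets $\beta\Gamma$ in $\hG$
for which $\beta\Lambda$ has diameter at least $\epsilon$.
\end{proposition}

\begin{proofof}{Proposition}{shrink}
Suppose that $\{\beta_n\Gamma\}$ is an infinite sequence of distinct such
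cosets, none equal to $\Gamma$. By Lemma \ref{finite}(b), the boundaries of the
components of $\beta_n\Omega$ have diameters tending uniformly to $0$ as
$n\to\infty$. The same is then true of the components themselves. Indeed, if a
Jordan curve lies in a small round disc, then one side lies in the disc, while
the other contains the complement of the disc and so meets $\beta_n\Lambda$.
Consequently, each non-empty open subset of $\rs$ meets $\beta_n\Lambda$ for all
large $n$.

Let $\Delta$ be any component of $\Omega$, with stabilizer $\Phi$ in $\Gamma$.
As $\Gamma$ is finitely generated, there is a closed ball $B\subset\HH$ such
that $\Gamma B$ is connected. The connected set $\beta_n\Gamma B$ accumulates at
every point of $\beta_n\Lambda$, and hence, for large $n$, on both sides of
$\partial\Delta$. So $h_\Delta$ takes the value $\frac12$ on this set, which
therefore meets $\CH(\partial\Delta)$ by Lemma \ref{half}. By Lemma
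\ref{finite}(a), we may pass to a subsequence so that {\em all the cosets
$\beta_n\Gamma$ lie in a single $\Phi$-orbit}.

The curves $\beta_n(\partial\Delta)$ shrink and the sets $\beta_n\Lambda$ do
not, so $\Lambda\ne\partial\Delta$. By (2), some loxodromic element of $\Gamma$
has no fixed point on $\partial\Delta$. A high power of it carries $\Delta$ to a
component $\Delta'$ with $\partial\Delta\cap\partial\Delta'=\emptyset$. Let
$\Phi'$ be the stabilizer of $\Delta'$ in $\Gamma$. Applying the previous
paragraph to $\Delta'$, we pass to a further subsequence which also lies in a
single $\Phi'$-orbit.

If $\gamma\Gamma$ is the first term of this subsequence, we now have
\[ \beta_n\Gamma=\phi_n\gamma\Gamma=\phi_n'\gamma\Gamma,
\qquad \phi_n\in\Phi,\quad \phi_n'\in\Phi'. \]
Thus $\phi_n^{-1}\phi_n'\in J_\gamma$, and so $\phi_n(p)=\phi_n'(p)$ for all
$n$, where $p$ is a point fixed by $J_\gamma$. Since the cosets are distinct,
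the $\phi_n$ are distinct, as are the $\phi_n'$. Any subsequential limit of
$\phi_n(p)=\phi_n'(p)$ therefore lies both in $\Lambda(\Phi)=\partial\Delta$ and
in $\Lambda(\Phi')=\partial\Delta'$. These curves are disjoint, a contradiction.
\end{proofof}

We can now see how $\Lambda$ meets its translates. Pigeonholing at a conical
limit point is a familiar device; compare \cite{susskind-swarup} and
\cite{anderson-survey}.

\begin{lemma}\label{touch}
Let $\gamma\in\hG-\Gamma$, and let $\Delta$ and $\Delta'$ be components of
$\Omega$ and $\gamma\Omega$ respectively. Then $\partial\Delta\cap\gamma\Lambda$
and $\partial\Delta'\cap\Lambda$ are countable, and
$\partial\Delta\cap\partial\Delta'$ has at most one point.
\end{lemma}

\begin{proofof}{Lemma}{touch}
Suppose that $z\in\gamma\Lambda$ is a conical limit point of $\Gamma$, with
associated sequence $\{\alpha_n\}$. Since $\gamma\Lambda$ also contains a point
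other than $z$, the diameters of the sets $\alpha_n\gamma\Lambda$ are bounded
away from $0$. By Proposition \ref{shrink}, we may pass to a subsequence on
which $\alpha_n\gamma\Gamma$ is constant. The elements $\alpha_1^{-1}\alpha_n$
then exhibit $z$ as a conical limit point of $J_\gamma$, which is impossible.

It now follows from (4) that $\partial\Delta\cap\gamma\Lambda\subset F$. The
same statement for $\gamma^{-1}$ gives
$\partial\Delta'\cap\Lambda\subset\gamma F$. Hence
$\partial\Delta\cap\partial\Delta'\subset F\cap\gamma F$, and $(*)$ applies.
\end{proofof}

\begin{proposition}\label{discs}
If $\gamma\in\hG-\Gamma$, there are components $\Delta$ of $\Omega$ and
$\Delta'$ of $\gamma\Omega$ which intersect and whose union omits at most one
point of $\rs$.
\end{proposition}

\begin{proofof}{Proposition}{discs}
Among all components of $\Omega$ and all components of $\gamma\Omega$, choose
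one of largest area. One exists because the areas have finite sum. Lemma
\ref{touch} treats the two families symmetrically, so we may suppose that it is
a component $\Delta$ of $\Omega$. By that lemma, $\partial\Delta$ meets some
component $\Delta'$ of $\gamma\Omega$, and
$P=\partial\Delta\cap\partial\Delta'$ has at most one point. Being open,
$\Delta'$ meets both sides of $\partial\Delta$.

The connected set $\partial\Delta'-P$ lies in one side of $\partial\Delta$. Let
$D$ be the other side. Then $\overline D-P$ is connected, meets $\Delta'$ and
misses $\partial\Delta'$, so it lies in $\Delta'$. If $D=\Delta$, then $\Delta'$
contains $\Delta$ together with a non-empty open subset of the opposite side,
contrary to the choice of $\Delta$. Hence $\overline D=\rs-\Delta$, and
$\Delta\cup\Delta'\supset\rs-P$.
\end{proofof}

The comparison of visual measures in the next proof is that of \cite{ac-visual}.

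\begin{proposition}\label{embed}
Let $\Gamma$ be a generalized web subgroup of a torsion-free Kleinian group
$\hG$, satisfying $(*)$. Then the covering $\pi$ from $N=\HH/\Gamma$ to
$\hN=\HH/\hG$ restricts to a proper embedding of ${\cal V}(N)$.
\end{proposition}

\begin{proofof}{Proposition}{embed}
Given $\gamma\in\hG-\Gamma$, take $\Delta$ and $\Delta'$ from Proposition
\ref{discs}. Then
\[ h_\Delta+h_{\Delta'}=1+h_{\Delta\cap\Delta'}>1 \]
throughout $\HH$. But $h_\Delta\le\frac12$ on $\tV(\Gamma)$ and
$h_{\Delta'}\le\frac12$ on $\gamma\tV(\Gamma)$. These two sets are therefore
disjoint, and $\pi$ is injective on ${\cal V}(N)$.

Let $B\subset\HH$ be compact. If $\beta\tV(\Gamma)$ meets $B$, then so does
$\CH(\beta\Lambda)$, by Lemma \ref{half}. This gives a positive lower bound,
depending only on $B$, for the diameter of $\beta\Lambda$. By Proposition
\ref{shrink}, all such $\beta\in\hG$ lie in finitely many cosets
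$\beta_1\Gamma,\ldots,\beta_k\Gamma$. So the closed subset of ${\cal V}(N)$
lying over the image of $B$ in $\hN$ is contained in the image of
$\beta_1^{-1}B\cup\cdots\cup\beta_k^{-1}B$, and is compact. Thus $\pi$ is proper
on ${\cal V}(N)$. A proper continuous injection into a manifold is an embedding.
\end{proofof}

\section{Algebraic and geometric limits}
\label{limits}

It remains to verify $(*)$ for an algebraic limit. Recall that $\rho_j\to\rho$
{\em algebraically} if $\rho_j(g)\to\rho(g)$ for all $g\in G$. The groups
$\rho_j(G)$ converge {\em geometrically} to the Kleinian group $\hG$ if each
element of $\hG$ has the form $\lim\rho_j(g_j)$ with $g_j\in G$, and $\hG$
contains all subsequential limits of sequences $\{\rho_j(g_j)\}$. When both
hold, $\rho(G)\subset\hG$.

The following lemma is not new. The first paragraph of its proof is a standard
fact from J\o rgensen and Marden \cite{jorgensen-marden}, and versions of the
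rest appear in \cite{accs,ac-cores,bbcm}.

\begin{lemma}\label{algebra}
Let $\{\rho_j\}$ and $\rho$ be discrete, faithful representations of a
torsion-free group $G$, with $\rho_j\to\rho$ algebraically and $\rho_j(G)\to\hG$
geometrically. Then $\hG$ is torsion-free, and $\Gamma=\rho(G)$ satisfies $(*)$.
\end{lemma}

\begin{proofof}{Lemma}{algebra}
We first show that {\em if $\rho_j(w_j)\to1$, then $w_j=1$ for all large $j$}.
Choose a compact symmetric neighborhood $U$ of $1$ in ${\rm PSL}_2({\bf C})$
which contains no non-trivial subgroup and has $U\cap\hG=\{1\}$. Whenever
$w_j\ne1$, there is $m_j\ge0$ with $\rho_j(w_j)^{m_j}\in U$ and
$\rho_j(w_j)^{m_j+1}\notin U$. If this happened infinitely often, these powers
would accumulate at an element of $\hG$ on the boundary of $U$, and there is no
such element. Taking $w_j=g_j^m$ shows that an element $\lim\rho_j(g_j)$ of
finite order $m$ is trivial, so $\hG$ is torsion-free.

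Now suppose that $\gamma=\lim\rho_j(g_j)$ carries two distinct points $p,q\in F$
into $F$. We must show that $\gamma\in\Gamma$. Choose non-trivial $a,b\in G$ so
that $\rho(a)$ fixes $p$ and $\rho(b)$ fixes $\gamma(p)$. By (1), applied in
$\hG$, the elements $\gamma\rho(a)\gamma^{-1}$ and $\rho(b)$ commute. By the
first paragraph, $g_jag_j^{-1}$ commutes with $b$ for large $j$. By (1), applied
in $\Gamma$, the point $\rho(g_j)(p)$ is then fixed by $\rho(b)$. Hence
$\rho(g_j)(p)$ takes only finitely many values, and likewise so does
$\rho(g_j)(q)$.

Pass to a subsequence on which both are constant. By (1), we can write
$g_j=gc^{n_j}$ for fixed $g,c\in G$, with $\rho(c)$ trivial or loxodromic. In
the loxodromic case the $n_j$ are bounded, since $\rho_j(c)^{n_j}$ converges and
the translation length of $\rho_j(c)$ has a positive limit. In either case $g_j$
is constant on a further subsequence, so $\gamma\in\Gamma$.
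\end{proofof}

\begin{theorem}\label{main}
Suppose that $\{\rho_j\}$ and $\rho$ are discrete, faithful representations into
${\rm PSL}_2({\bf C})$ of a finitely generated, torsion-free, non-abelian group
$G$, that $\rho_j\to\rho$ algebraically, and that $\rho_j(G)\to\hG$
geometrically. If $\rho(G)$ is a generalized web group, then the covering
$\pi:\HH/\rho(G)\to\HH/\hG$ restricts to a proper embedding of the visual core.
\end{theorem}

\begin{proofof}{Theorem}{main}
By Lemma \ref{algebra}, Proposition \ref{embed} applies to
$\rho(G)\subset\hG$.
\end{proofof}

\noindent{\bf Remarks:}
(1) In Proposition \ref{discs}, the set $\gamma\Lambda$ misses $\Delta'$, so it
lies in $\overline\Delta$ and meets $\partial\Delta$ in at most one point. Hence
$\rho(G)$ is nicely QF-embedded in $\hG$, in the terminology of
\cite{ac-visual}. This is Theorem A of \cite{ac-cores} in the form quoted there.

(2) The second paragraph of the proof of Proposition \ref{embed} shows that
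$\pi$ is proper on the entire convex core $\CH(\Lambda)/\Gamma$. As Anderson and
Canary point out, it need not be injective there.

\end{document}
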